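\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\Sb}{\bar{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\PS}{PS}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Cohomology of simple modules for symmetric groups]{The cohomology of basic spin and completely splittable modules for symmetric groups}
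\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic two, the basic spin modules for symmetric groups arise from the homology of the two-step boundary maps on a simplex. We find the cohomology of $S_n$ with coefficients in these modules, in every degree and for every $n$, and all the self-extension groups of the homology modules. In odd characteristic we find $\Ext^i(D,D')$ for every $i$ and all completely splittable simple modules $D$ and $D'$. The answers are product formulae that generalize Nakaoka's theorem on the trivial module.
\end{abstract}

\section{Introduction}

Let $\F$ be an algebraically closed field of characteristic $p>0$, let $S_n$ be the symmetric group of degree $n\ge 1$, and let $D^\lambda$ be the simple $\F S_n$-module labelled in \cite{James} by the $p$-regular partition $\lambda$.

Suppose for the moment that $p=2$. The \emph{basic spin module} $D_n$ is $D^{(m+1,m)}$ if $n=2m+1$ and $D^{(m+1,m-1)}$ if $n=2m$. Let $\varepsilon_k$ be the linear map sending each $k$-subset of $\{1,\ldots,n\}$ to the formal sum of its $(k-2)$-subsets, and put $W_n=\ker\varepsilon_m/\im\varepsilon_{m+2}$. Wildon \cite[Theorem~1.1]{Wildon} proved that
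\begin{equation}\label{eq:Wildon}
W_n\cong\begin{cases} D_n & \text{if $n$ is odd}\\ D_{n+1}\!\downarrow_{S_n} & \text{if $n$ is even,}\end{cases}
\end{equation}
and that in the second case $W_n$ is a non-split extension of $D_n$ by itself. The simple modules in his conjectures for odd characteristic belong to Kleshchev's family of completely splittable modules, defined below.

Wildon's extension is a single class in an $\Ext^1$ group. Our subject is the $\Ext$ groups of these modules in all degrees. For the trivial module they were found by Nakaoka \cite{Nakaoka}. For other simple modules, apart from special cases such as Young modules and blocks of small weight, the earlier results known to us are confined to low degrees.

All our answers are coefficients in one family of products. Fix integers $e\ge2$ and $b_0,b_1\ge0$, and read subscripts of $b$ modulo $2$. Let $\mathcal{L}$ be the set of integer sequences $\ell=(\ell_1,\ldots,\ell_r)$ with $r\ge1$ and $\ell_1\ge\cdots\ge\ell_r\ge0$. Given $\ell\in\mathcal{L}$, define
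\begin{equation}\label{eq:c}
c_1=(e-1)\ell_1+b_{\ell_1},\qquad c_i=pc_{i-1}+(p-1)\ell_i+(p-2)\delta_i\quad(2\le i\le r),
\end{equation}
where $\delta_i\in\{0,1\}$ is the parity of $\ell_{i-1}-\ell_i$. Put $z_\ell=x^{p^{r-1}}t^{c_r}$ and
\begin{equation}\label{eq:Phi}
\Phi(e;b_0,b_1)=\prod_{\ell\in\mathcal{L},\ \ell_r\text{ even}}(1+z_\ell+\cdots+z_\ell^{p-1})\prod_{\ell\in\mathcal{L},\ \ell_r\text{ odd}}(1+z_\ell).
\end{equation}
We write $\PS U^\bullet=\sum_i(\dim U^i)t^i$ for the Poincar\'e series of a graded vector space, and $[x^j]$ for the coefficient of $x^j$. In this notation Nakaoka's theorem is
\[ \PS H^\bullet(S_n,\F)=[x^{\lfloor n/p\rfloor}]\,\Phi(p;0,p-2). \]

The first main theorem concerns characteristic two. In this case put
\[ Q_a=\Phi(4;a,a)=\prod_{\ell\in\mathcal{L}}\Bigl(1+x^{2^{r-1}}t^{\,2^{r-1}(a+3\ell_1)+2^{r-2}\ell_2+\cdots+\ell_r}\Bigr). \]

\begin{theorem}\label{thm:spin}
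Let $p=2$ and let $j=\lfloor n/4\rfloor$.
\begin{itemize}
\item[(i)] If $n\equiv3$ mod $4$ then $H^\bullet(S_n,D_n)=0$. Otherwise
\[ \PS H^\bullet(S_n,W_n)=[x^j]Q_1, \]
and if $n$ is even then $\PS H^\bullet(S_n,D_n)=(1-t)^{-1}[x^j]Q_1$.
\item[(ii)] We have
\[ \PS\Ext^\bullet_{S_n}(W_n,W_n)=\begin{cases}[x^j]\,Q_0Q_2 & \text{if $n$ is odd}\\ [x^j]\,2Q_0Q_2 & \text{if $n\equiv2$ mod $4$}\\ [x^j]\,(1+x)Q_0Q_2 & \text{if $n\equiv0$ mod $4$.}\end{cases} \]
\end{itemize}
\end{theorem}

By \eqref{eq:Wildon}, the theorem gives $H^\bullet(S_n,D_n)$ for all $n$, and $\Ext^\bullet_{S_n}(D_n,D_n)$ for all odd $n$. We have not determined the latter for even $n$: see Conjecture~\ref{conj:even}.

Now let $p$ be odd. A simple module is \emph{completely splittable} if its restriction to every Young subgroup is semisimple. By \cite{Kleshchev}, if $\lambda$ has exactly $N$ parts then $D^\lambda$ is completely splittable if and only if $\lambda_1-\lambda_N\le p-N$. This forces $N\le p-1$. For $1\le N,M\le p-1$ let
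\[ J(N,M)=\bigl\{|N-M|+1,\ |N-M|+3,\ \ldots,\ \min(N+M,\,2p-N-M)-1\bigr\}. \]
There are no extensions between modules in different blocks, so the second main theorem determines all $\Ext$ groups between completely splittable modules.

\begin{theorem}\label{thm:cs}
Let $p$ be odd. Let $D^\lambda$ and $D^\mu$ be completely splittable modules in the same block of $\F S_n$. Suppose that this block has weight $w$, that $\lambda$ has $N$ parts and that $\mu$ has $M$ parts. Then
\[ \PS\Ext^\bullet_{S_n}(D^\lambda,D^\mu)=[x^w]\prod_{m\in J(N,M)}\Phi(p;m-1,p-1-m). \]
In particular these dimensions do not depend on the $p$-core of the block.
\end{theorem}

The case $N=M=1$ is Nakaoka's theorem. The formulae give exact vanishing ranges.

\begin{corollary}\label{cor:vanish}
\leavevmode
\begin{itemize}
\item[(i)] If $p=2$ and $n\not\equiv3$ mod $4$ then the first non-zero group $H^i(S_n,D_n)$ has $i=\lfloor n/4\rfloor$, and it is one-dimensional.
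\item[(ii)] In Theorem~\ref{thm:cs}, the first non-zero group $\Ext^i_{S_n}(D^\lambda,D^\mu)$ has $i=w|N-M|$, and it is one-dimensional.
\item[(iii)] If $p=2$ then the complexity of $D_n$ is $\lfloor n/4\rfloor$ when $n$ is odd and $\lfloor n/4\rfloor+1$ when $n$ is even.
\end{itemize}
\end{corollary}

Two examples show how the formulae are used.

\begin{example}
Let $p=2$. Then
\[ [x]Q_1=\frac{t}{1-t^3},\qquad [x]Q_0Q_2=\frac{1+t^2}{1-t^3}. \]
For $n=5$ these agree with the known period three resolution of the natural module for $A_5\cong\SL_2(\F_4)$, from which $D_5$ is induced. The next coefficient is
\[ [x^2]Q_1=t^2+t^5+2t^8+t^9+2t^{11}+\cdots. \]
This is the series for $H^\bullet(S_9,D_9)$. Since $D_8$ is induced from the natural module for $A_8\cong\GL_4(\F_2)$, we also get
\[ \PS H^\bullet\bigl(\GL_4(\F_2),\F^4\bigr)=t^2+t^3+t^4+2t^5+2t^6+2t^7+4t^8+\cdots. \]
The first term is the class of the well-known non-split extension $2^4\cdot A_8$.
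\end{example}

\begin{example}
Let $p=5$. The completely splittable modules in the principal block of $\F S_{10}$ are labelled by $(10)$, $(5,5)$, $(4,4,2)$ and $(3,3,2,2)$. Here $w=2$, so only sequences $\ell$ of length one contribute. When $m=2$ the values of $c_1$ are $1,9,17,\ldots$ for even $\ell_1$ and $6,14,\ldots$ for odd $\ell_1$. When $m=4$ they are $3,11,\ldots$ and $4,12,\ldots$, respectively. Since $J(1,2)=\{2\}$ and $J(2,3)=\{2,4\}$,
\begin{align*}
\PS H^\bullet(S_{10},D^{(5,5)})&=t^2+t^7+t^{10}+2t^{15}+\cdots,\\
\PS\Ext^\bullet_{S_{10}}(D^{(5,5)},D^{(4,4,2)})&=t^2+t^4+t^5+t^6+2t^7+t^9+2t^{10}+\cdots.
\end{align*}
The module $D^{(5,5)}$, of dimension $34$, is one of the modules of Fibonacci dimension in the final section of \cite{Wildon}.
\end{example}

\subsubsection*{Outline}
In \S\ref{sec:background} we explain the method and its sources. The facts we need about bar constructions in a tensor category are proved in \S\ref{sec:prelim}. They are used in \S\ref{sec:powers} to prove Theorem~\ref{thm:general}, a general result on the cohomology of tensor powers. We deduce Theorem~\ref{thm:spin} in \S\ref{sec:spin}, and Theorem~\ref{thm:cs} and Corollary~\ref{cor:vanish} in \S\ref{sec:cs}. Some open questions are collected in \S\ref{sec:further}.

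\section{Background}\label{sec:background}

\subsection*{Tensor powers and bar constructions}
When $X$ is a vector space, the groups $H^i(S_n,X^{\otimes n})$ are known. Nakaoka found the homology of symmetric groups by comparison with symmetric products of spheres, and so with Eilenberg--Mac\,Lane spaces. The homology of these spaces had been computed by Cartan \cite{Cartan} using iterated bar constructions. An alternative description uses Dyer--Lashof operations \cite{CLM}. Cohen, Hemmer and Nakano \cite{CHN} kept track of the action of $\GL(X)$ and so obtained the cohomology of the Young modules, which are the indecomposable summands of $X^{\otimes n}$.

The modules in our theorems are usually not Young modules. They do, however, appear in tensor powers $X^{\otimes n}$ when $X$ is an object of a suitable Verlinde category. For completely splittable modules this goes back to Mathieu \cite{Mathieu}, and for basic spin modules to Benson and Etingof \cite{BE}; see \cite{Coulembier} for a systematic account. We therefore carry out Cartan's calculation inside these categories.

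This is possible because the symmetric and exterior algebras of the basic objects are both finite. Their Koszul complex fails to be exact in just one positive weight, where its homology is an invertible object. Killing this class by adjoining divided powers, as in Tate's construction \cite{Tate}, gives an explicit model for the bar construction. The model is again a tensor product of algebras that we can resolve, so the process can be repeated. It holds at the level of complexes, which is what allows us to treat $D_n$ for even $n$.

\subsection*{Other related work}
Hemmer \cite{Hemmer} determined $\Ext^1$ between completely splittable modules. Theorem~\ref{thm:cs} extends this to every degree. Kleshchev and Sheth \cite{KS} determined $\Ext^1$ between two-row simple modules in odd characteristic. Support varieties for modules over symmetric groups were studied by Hemmer and Nakano \cite{HN}.

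Etingof \cite{Etingof} found the homology of the Koszul complexes of simple objects in $\Ver_p$, and showed that their symmetric algebras are almost Koszul. This is the first step of our calculation in odd characteristic, and we reprove what we need in Lemma~\ref{lemma:Lm}. Steenrod operations in symmetric tensor categories were studied in \cite{BEcoh}. The complex $I^\bullet$ in Lemma~\ref{lemma:compare} is the Fox--Neuwirth complex; see \cite{Fresse} for its relation to iterated bar constructions. Touz\'e \cite{Touze} used Cartan's method to compute $\Ext$ groups between polynomial functors.

\section{Preliminary results}\label{sec:prelim}

Let $\C$ be a symmetric tensor category over $\F$, with unit object $\one$. Thus $\C$ is abelian and its tensor product is exact in each variable.

\subsubsection*{Algebras and bar constructions}
Our chain complexes in $\C$ have a second grading, by \emph{weight} in $\{0,1,2,\ldots\}$, and are bounded in each weight. Differentials preserve weight and lower degree by one. The sign rule for the symmetry uses the degree only. The complex $Z[d]$ is $Z$ with degrees raised by $d$.

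An \emph{algebra} is a commutative differential graded algebra $A=\one\oplus A_+$ of this kind, where $A_+$ has positive weights. We write $A\simeq A'$ if $A$ and $A'$ are joined by a chain of quasi-isomorphisms of algebras.

The bar construction $BA=\bigoplus_{h\ge0}A_+[1]^{\otimes h}$ is an algebra under the shuffle product. So is the one-sided bar construction $B(A,R)=BA\otimes R$ of an algebra map $A\to R$, and the augmentation $B(A,A)\to\one$ is a homotopy equivalence. The usual proofs \cite{EM} involve only products and the symmetry, so they hold in $\C$. Since the tensor product is exact, both constructions preserve quasi-isomorphisms. We write $B^kA$ for the $k$-fold iterate.

\begin{lemma}\label{lemma:bar}
\leavevmode
\begin{itemize}
\item[(i)] Let $A\to R$ be a map of algebras. Suppose that $R\to\one$ is a quasi-isomorphism and that, ignoring differentials, $R$ is a free $A$-module $A\otimes E$. Then $BA\simeq\one\otimes_AR$.
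\item[(ii)] For all algebras $A$ and $A'$ we have $B(A\otimes A')\simeq BA\otimes BA'$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the algebra maps $BA\leftarrow B(A,R)\rightarrow\one\otimes_AR$. The first is a quasi-isomorphism because $R\to\one$ is. Filter $R$ by the weight in $E$. The second map then has associated graded $B(A,A)\otimes E\to E$, so it too is a quasi-isomorphism. This proves (i). For (ii), apply (i) with $R=B(A,A)\otimes B(A',A')$.
\end{proof}

\subsubsection*{Truncated symmetric algebras}
For a complex $Z$ of positive weight, let $\Sb^j(Z)$ be the image of the \emph{norm} $\sum_{\sigma\in S_j}\sigma$ on $Z^{\otimes j}$. Then $\Sb(Z)=\bigoplus_j\Sb^j(Z)$ is the image of the symmetric algebra $S(Z)$ in the shuffle algebra on $Z$. In particular it is an algebra generated by $Z$. Since $(Z\oplus Z')^{\otimes j}$ is the sum of the objects induced from $Z^{\otimes a}\otimes Z'^{\otimes(j-a)}$, we have
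\[ \Sb(Z\oplus Z')=\Sb(Z)\otimes\Sb(Z'). \]

Suppose that $Z$ lies in a single weight and degree. Let $Y$ be the complex $\mathrm{id}:\F\to\F$ in degrees $1$ and $0$. The \emph{Koszul algebra} of $Z$ is
\[ K(Z)=\Sb(Z\otimes Y)=\Sb(Z)\otimes\Sb(Z[1]). \]
Its differential is the derivation extending the identity $Z[1]\to Z$. Put $K^j(Z)=\Sb^j(Z\otimes Y)$. A contraction of $Y$ extends as a derivation to $(Z\otimes Y)^{\otimes j}$. There it commutes with $S_j$ and is a null-homotopy of multiplication by $j$. Hence
\begin{equation}\label{eq:Euler}
K^j(Z)\text{ is acyclic whenever $p$ does not divide $j$.}
\end{equation}

\subsubsection*{Lines}
A \emph{line} is an invertible object $y$ placed in a single degree and positive weight. The symmetry acts on $y\otimes y$ by the dimension of $y$, which is $\pm1$; here the sign coming from the degree is included. We say that $y$ is \emph{even} if this scalar is $1$, and \emph{odd} otherwise. When $p=2$ every line is even.

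If $y$ is odd then $\Sb(y)=S(y)=\one\oplus y$. If $y$ is even then $\Sb(y)=\one\oplus y\oplus\cdots\oplus y^{p-1}$, where powers are tensor powers. For even $y$, the divided power algebra $\Gamma(y)$ is $\bigoplus_{j\ge0}y^j$, with product $y^i\otimes y^j\to y^{i+j}$ equal to $\binom{i+j}{i}$ times the canonical map. By Lucas' Theorem there is an isomorphism of algebras
\begin{equation}\label{eq:Lucas}
\Gamma(y)\cong\Sb(y)\otimes\Sb(y^p)\otimes\Sb(y^{p^2})\otimes\cdots.
\end{equation}

\subsubsection*{The Resolution Lemma}
In the next lemma $\one\oplus\eta$ denotes the algebra with zero differential in which $\eta$ squares to zero.

\begin{lemma}[Resolution Lemma]\label{lemma:res}
Let $Z$ lie in a single degree and positive weight. Let $\eta_1,\ldots,\eta_s$ be lines such that each $y_a=\eta_a[1]$ is even. Suppose that there is a quasi-isomorphism of algebras $\bigotimes_a(\one\oplus\eta_a)\to K(Z)$ sending each $\eta_a$ into the ideal generated by $Z$. Then
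\[ B\Sb(Z)\simeq\Sb(Z[1])\otimes\bigotimes_a\Gamma(y_a), \]
where the right-hand side has zero differential.
\end{lemma}

\begin{proof}
Put $\Lambda=\bigotimes_a(\one\oplus\eta_a)$ and $\Gamma=\bigotimes_a\Gamma(y_a)$. Give $(\one\oplus\eta_a)\otimes\Gamma(y_a)$ the differential formed by the canonical isomorphisms $y_a^j\to\eta_a\otimes y_a^{j-1}$. As $y_a$ is even, the Leibniz rule reduces to Pascal's rule for binomial coefficients. This algebra is acyclic in positive weights, and hence so is the tensor product $\Lambda\otimes\Gamma$.

Let $R=K(Z)\otimes_\Lambda(\Lambda\otimes\Gamma)=K(Z)\otimes\Gamma$. Filtering by the weight in $\Gamma$ shows that $\Lambda\otimes\Gamma\to R$ is a quasi-isomorphism. Therefore Lemma~\ref{lemma:bar}(i) applies to $\Sb(Z)\to R$, with $E=\Sb(Z[1])\otimes\Gamma$. The differential of $R$ sends both $Z[1]$ and $\Gamma$ into the ideal generated by $Z$, so it induces zero on $\one\otimes_{\Sb(Z)}R=E$.
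\end{proof}

\begin{lemma}\label{lemma:line}
Let $z$ be a line of weight $w$ and degree $d$. Put $\tau=1$ if $z$ is even and $\tau=p-1$ if $z$ is odd. Then
\[ B\Sb(z)\simeq\Sb(z[1])\otimes\Gamma(\varphi z), \]
where $\varphi z$ is an even line of weight $pw$ and degree $pd+\tau+1$, with the same underlying object as $z^p$.
\end{lemma}

\begin{proof}
The highest non-zero powers in $\Sb(z)$ and $\Sb(z[1])$ are $z^{p-\tau}$ and $z[1]^\tau$. Hence $K^j(z)=0$ for $j>p$, and $K^p(z)$ is the line $\eta=z^{p-\tau}\otimes z[1]^\tau$, of degree $pd+\tau$. If $p$ is odd then $\eta$ is odd, so $\eta[1]$ is even for every $p$. By \eqref{eq:Euler}, the inclusion of the subalgebra $\one\oplus\eta$ in $K(z)$ is a quasi-isomorphism. Now apply the Resolution Lemma.
\end{proof}

\section{The cohomology of tensor powers}\label{sec:powers}

Let $X$ be an object of $\C$, placed in weight $1$ and degree $0$. For any object $T$, the space $\Hom(T,X^{\otimes n})$ is an $\F S_n$-module. We first relate its cohomology to $B^k\Sb(X)$, and then compute this algebra.

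In a $k$-fold bar construction, we say that a component of weight $n$ and degree $d$ has \emph{codegree} $kn-d$. With this grading each weight component is a cochain complex.

\begin{lemma}\label{lemma:compare}
Let $k$ be even and let $C^\bullet$ be the weight $n$ component of $B^k\Sb(X)$, graded by codegree. Suppose that $\Ext^i_\C(T,X^{\otimes n})=0$ for all $i>0$. Then
\[ H^i\bigl(S_n,\Hom(T,X^{\otimes n})\bigr)\cong\Ext^i_\C(T,C^\bullet)\qquad\text{for }i\le k-2, \]
where the right-hand side is a hyper-$\Ext$ group.
\end{lemma}

\begin{proof}
Let $A=\bigoplus_wA_w$ be any algebra concentrated in degree $0$, with weight one component $A_1=X$. By induction on $k$, the graded object $B^kA$ is a sum of terms $(A_{w_1}\otimes\cdots\otimes A_{w_h})[g]$ with each $w_i\ge1$ and $g\le kh$. Let $\one\oplus X$ be the quotient of $A$ by its components of weight at least $2$. In weight $n$, the kernel of the surjection
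\begin{equation}\label{eq:surj}
B^kA\longrightarrow B^k(\one\oplus X)
\end{equation}
is the sum of the terms with $h\le n-1$. It therefore lies in codegrees at least $k$.

The weight $n$ component of $B^k(\one\oplus X)$ is a sum of copies of $X^{\otimes n}$. Its differential is built from signed permutations of the factors, in a way that does not depend on $X$ or $\C$. So this component is $I^\bullet\otimes_{\F S_n}X^{\otimes n}$, where $I^\bullet$ is a fixed bounded complex of free $\F S_n$-modules in non-negative codegrees.

To study $I^\bullet$, take $\C$ to be vector spaces and $A=\F[x_1,\ldots,x_n]$. The part of $B^k(\one\oplus X)$ that is linear in each variable is $I^\bullet$. The shuffle map $\bigotimes_iB^k\F[x_i]\to B^kA$ is an $S_n$-equivariant quasi-isomorphism \cite{EM}. The multilinear part of its domain is a tensor product of $n$ one-dimensional spaces of even degree $k$, so it is the trivial module in codegree $0$. By \eqref{eq:surj}, it follows that $H^0(I^\bullet)=\F$ and $H^i(I^\bullet)=0$ for $1\le i\le k-2$. Thus $I^0\to\cdots\to I^{k-1}$ is the start of an injective resolution of $\F$. The norm identifies $I^\bullet\otimes_{\F S_n}U$ with $(I^\bullet\otimes U)^{S_n}$ for any $\F S_n$-module $U$, so
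\[ H^i(I^\bullet\otimes_{\F S_n}U)\cong H^i(S_n,U)\qquad\text{for }i\le k-2. \]

Now return to $\C$ and take $A=\Sb(X)$. For $i\le k-2$, the map \eqref{eq:surj} induces an isomorphism
\[ \Ext^i_\C(T,C^\bullet)\cong\Ext^i_\C(T,I^\bullet\otimes_{\F S_n}X^{\otimes n}). \]
By the hypothesis on $T$, the right-hand side is the $i$th cohomology group of $I^\bullet\otimes_{\F S_n}\Hom(T,X^{\otimes n})$. The lemma follows.
\end{proof}

Let $e\ge2$, let $\chi$ be an invertible object, and let $\mathcal{B}$ be a finite set of pairs $b=(b_0,b_1)$ of non-negative integers. We say that $X$ has \emph{type} $(e,\chi,\mathcal{B})$ if, for every $k\ge1$,
\begin{equation}\label{eq:type}
B\Sb(X[k-1])\simeq\Sb(X[k])\otimes\bigotimes_{b\in\mathcal{B}}\Gamma(y_b),
\end{equation}
where $y_b$ is an even line with underlying object $\chi$, weight $e$ and degree $ke-b_k$.

\begin{proposition}\label{prop:iterate}
Suppose that $X$ has type $(e,\chi,\mathcal{B})$. Then for each $k\ge0$,
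\[ B^k\Sb(X)\simeq\Sb(X[k])\otimes\bigotimes_{b\in\mathcal{B}}\ \bigotimes_{\ell\in\mathcal{L},\ \ell_1<k}\Sb(y_{b,\ell}), \]
where $y_{b,\ell}$ is a line with underlying object $\chi^{p^{r-1}}$ and weight $ep^{r-1}$. If $p$ is odd, this line has the parity of $\ell_r$. Its codegree is the number $c_r$ defined by the recursion in \eqref{eq:c}, starting from $c_1=(e-1)\ell_1+b_{k-\ell_1}$.
\end{proposition}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Only finitely many factors contribute to each weight, so by Lemma~\ref{lemma:bar}(ii) we may apply $B$ to the factors one at a time. By \eqref{eq:type}, Lemma~\ref{lemma:line} and \eqref{eq:Lucas}, the algebra $B^{k+1}\Sb(X)$ is equivalent to the tensor product of $\Sb(X[k+1])$ with the algebras $\Sb(y)$, where $y$ runs over the following lines. We label each by a sequence.
\begin{itemize}
\item[(a)] The lines $y_b^{p^i}$ for $i\ge0$. The label consists of $i+1$ zeros.
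\item[(b)] The lines $y_{b,\ell}[1]$. The label is $(\ell_1+1,\ldots,\ell_r+1)$.
\item[(c)] The lines $(\varphi y_{b,\ell})^{p^i}$ for $i\ge0$. The label is $(\ell_1+1,\ldots,\ell_r+1)$ followed by $i+1$ zeros.
\end{itemize}
For each $b$, every sequence in $\mathcal{L}$ with first entry at most $k$ occurs exactly once. The underlying objects, weights and parities are as claimed. It remains to check the codegrees.

In (a), the line $y_b$ has codegree $b_{k+1}$. Taking a $p$th power multiplies the codegree by $p$. This agrees with \eqref{eq:c}, since adding a zero after a zero multiplies $c_r$ by $p$.

In (b), let $y_{b,\ell}$ have weight $w=ep^{r-1}$ and codegree $c$. Then $y_{b,\ell}[1]$ has codegree $c'=c+w-1$ in the $(k+1)$-fold bar construction. On the other hand, adding $1$ to $k$ and to each $\ell_i$ increases $c_1$ by $e-1$ and leaves each $\delta_i$ unchanged. By induction on $i$ it increases $c_i$ by $ep^{i-1}-1$, as required.

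In (c), the line $y_{b,\ell}$ has degree $kw-c$, so $\varphi y_{b,\ell}$ has codegree
\[ (k+1)pw-p(kw-c)-\tau-1=pc'+(p-1-\tau). \]
This is $pc'+p-2$ if $\ell_r+1$ is odd and $pc'$ if $\ell_r+1$ is even, in agreement with \eqref{eq:c}. (When $p=2$ the two expressions coincide.) The further powers are treated as in (a).
\end{proof}

\begin{theorem}\label{thm:general}
Suppose that $X$ has type $(e,\chi,\mathcal{B})$. Let $U_w^\bullet$ be graded vector spaces such that
\[ \sum_{w\ge0}x^w\PS U_w^\bullet=\prod_{b\in\mathcal{B}}\Phi(e;b_0,b_1). \]
If $\Ext^i_\C(T,X^{\otimes n})=0$ for all $i>0$, then there is an isomorphism of graded vector spaces
\[ H^\bullet\bigl(S_n,\Hom(T,X^{\otimes n})\bigr)\cong\bigoplus_{0\le w\le n/e}\Ext_\C^\bullet\bigl(T,\Sb^{n-ew}(X)\otimes\chi^w\bigr)\otimes U_w^\bullet. \]
\end{theorem}

\begin{proof}
Fix $i$ and choose an even $k\ge i+2$. By Proposition~\ref{prop:iterate}, the complex $C^\bullet$ of Lemma~\ref{lemma:compare} is isomorphic in the derived category of $\C$ to a complex with zero differential. Since $k$ is even, $\Sb(X[k])$ is a copy of $\Sb(X)$ in codegree $0$, and $b_{k-\ell_1}=b_{\ell_1}$. If $x$ records the power of $\chi$ and $t$ records the codegree, then $\Sb(y_{b,\ell})$ contributes the factor of \eqref{eq:Phi} indexed by $\ell$.

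The factors with $\ell_1\ge k$ are missing, but they have $c_r\ge c_1\ge k$. Hence for $j\le i$ the codegree $j$ term of our complex is
\[ \bigoplus_w\Sb^{n-ew}(X)\otimes\chi^w\otimes U_w^j. \]
Terms of greater codegree do not contribute to $\Ext^i_\C(T,C^\bullet)$. The theorem now follows in degree $i$ from Lemma~\ref{lemma:compare}.
\end{proof}

\section{Basic spin modules: proof of Theorem~\ref{thm:spin}}\label{sec:spin}

In this section $p=2$, so signs play no part. We take $\C=\Ver_4$, the category called $\C_2$ in \cite{BE}; see also \cite{BEO}. We use the following known facts.
\begin{itemize}
\item[(V1)] The simple objects are $\one$ and a self-dual object $V$. All positive tensor powers of $V$ are projective and injective. The object $P=V\otimes V$ is a non-split extension of $\one$ by $\one$. If $s$ is the symmetry on $V\otimes V$ then $1+s$ is a non-zero composite $P\to\one\to P$.
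\item[(V2)] The tensor subcategory generated by $P$ is the category of finite-dimensional $\F[\partial]/(\partial^2)$-modules, where $\partial$ acts on tensor products as a derivation. Its symmetry is
\[ a\otimes b\mapsto b\otimes a+\partial b\otimes\partial a. \]
Here $P$ is the regular module, so $\Hom(P,-)$ is the forgetful functor.
\item[(V3)] If $n$ is odd then $V^{\otimes n}\cong D_n\otimes V$, compatibly with the action of $S_n$.
\end{itemize}
To see (V3), recall that $\Ver_4$ receives a symmetric monoidal functor from tilting modules for $\SL_2$. It sends $T(1)$ to $V$ and kills $T(a)$ for $a\ge3$. The multiplicity space of $T(1)$ in $T(1)^{\otimes(2m+1)}$ is $D^{(m+1,m)}$, by \cite{Mathieu}.

Let $n$ be even. Then $V^{\otimes n}$ is a sum of copies of $P$. By self-duality of $V$, (V3) and \eqref{eq:Wildon},
\begin{equation}\label{eq:W}
\Hom(P,V^{\otimes n})\cong\Hom(V,V^{\otimes(n+1)})\cong W_n.
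\end{equation}
The submodule $\Hom(\one,V^{\otimes n})$ has half the dimension of $W_n$, so
\begin{equation}\label{eq:D}
\Hom(\one,V^{\otimes n})\cong D_n.
\end{equation}

\begin{lemma}\label{lemma:V}
The non-zero components of $\Sb(V)$ are $\one$, $V$, $\one$, in weights $0$, $1$, $2$. The object $V$ has type $(4,\one,\{(1,1)\})$.
\end{lemma}

\begin{proof}
By (V1), $\Sb^2(V)=\one$. By (V3), $S^3(V)=0$, since $D_3$ has no trivial quotient. This proves the first claim.

Let $Z=V[k-1]$. Then $K^j(Z)=0$ for $j>4$, and $K^1(Z)$ and $K^3(Z)$ are acyclic by \eqref{eq:Euler}. The complex $K^2(Z)$ has the form $\one\to P\to\one$. The second map is multiplication, which is surjective. The first is induced by $1+s$, so it is injective. Hence $K^2(Z)$ is acyclic too. Finally $\eta=K^4(Z)=\Sb^2(Z)\otimes\Sb^2(Z[1])$ is a copy of $\one$ in degree $4k-2$. The Resolution Lemma applies to the subalgebra $\one\oplus\eta$, and $\eta[1]$ has degree $4k-1$.
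\end{proof}

For the object $P$ we write down the quasi-isomorphism directly.

\begin{lemma}\label{lemma:P}
The non-zero components of $\Sb(P)$ have dimensions $1,2,2,2,1$, in weights $0,\ldots,4$. The object $P$ has type $(4,\one,\{(0,0),(2,2)\})$.
\end{lemma}

\begin{proof}
We use (V2). Let $u$ and $v=\partial u$ be a basis of $P$. The relations of $S(P)$ are $v^2=0$ and $uv=vu$. We write words in a shuffle algebra using bars. The shuffle product of two words is the ordinary one whenever all the letters of one word are killed by $\partial$. Let $g_j=[v|\cdots|v]$, with $j$ letters. Then
\[ g_ig_j=\binom{i+j}{i}g_{i+j},\qquad [u][u]=[u|u]+[u|u]+[v|v]=g_2. \]
So $u^4$ maps to $g_2^2=0$ in the shuffle algebra on $P$. The eight monomials $u^av^b$ with $a\le3$ and $b\le1$ map to the linearly independent elements $g_j$ and $[u]g_j$ with $0\le j\le3$. Therefore, as an ordinary algebra,
\[ \Sb(P)=\F[u,v]/(u^4,v^2). \]
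This proves the first claim.

Let $A=\Sb(P[k-1])$. In $BA$, define $g_j$ as above and let $h_j=[u^2|\cdots|u^2]$, with $j$ letters. These are cycles whose letters are killed by $\partial$. By Lucas' Theorem the $g_{4j}$ span a divided power algebra $\Gamma(g_4)$, and the $h_{2j}$ span a divided power algebra $\Gamma(h_2)$. The one-letter words $[u]$ and $[v]$ are cycles and generate a copy of $\Sb(P[k])$. Multiplication gives a map of algebras
\begin{equation}\label{eq:Pmap}
\Sb(P[k])\otimes\Gamma(g_4)\otimes\Gamma(h_2)\longrightarrow BA.
\end{equation}
It sends the obvious basis to the elements $[u]^ag_ih_{2j}$ with $a\in\{0,1\}$ and $i,j\ge0$. All these products are ordinary shuffle products.

The differential of $BA$ does not involve the symmetry, so $BA$ is the ordinary bar complex of $\F[u]/(u^4)\otimes\F[v]/(v^2)$. The $g_i$ form a basis of $\Tor^{\F[v]/(v^2)}(\F,\F)$. The space $\Tor^{\F[u]/(u^4)}(\F,\F)$ is one-dimensional for each word length. We claim that the classes of $h_{2j}$ and $[u]h_{2j}$ in it are non-zero.

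Define cochains $\zeta$ and $\xi$ on monomial words by $\zeta[u^a]=1$ if $a=1$ and $\xi[u^a|u^b]=1$ if $a+b=4$, all other values being zero. Both are cocycles. The cup product $\xi^j$ takes the value $1$ on $h_{2j}$, and $\zeta\xi^j$ takes the value $1$ on $[u]h_{2j}$. This proves the claim.

By the K\"unneth Theorem, \eqref{eq:Pmap} is a quasi-isomorphism. The lines $g_4$ and $h_2$ have weight $4$ and degrees $4k$ and $4k-2$, respectively, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
By (V1), the hypothesis on $T$ in Theorem~\ref{thm:general} holds for every $T$ when $X$ is $V$ or $P$.

(i) Take $X=V$, so that $\PS U_w^\bullet=[x^w]Q_1$. By Lemma~\ref{lemma:V}, only $w=j$ can contribute to the sum in Theorem~\ref{thm:general}. The object $\Sb^{n-4j}(V)$ is $\one$, $V$, $\one$ or $0$ according as $n\equiv0$, $1$, $2$ or $3$ mod $4$.

For odd $n$, take $T=V$ and use (V3). For even $n$, taking $T=P$ and using \eqref{eq:W} gives the series for $W_n$. Taking $T=\one$ and using \eqref{eq:D} gives
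\[ H^\bullet(S_n,D_n)\cong\Ext^\bullet_\C(\one,\one)\otimes U_j^\bullet. \]
The minimal projective resolution $\cdots\to P\to P\to\one$ shows that $\Ext^\bullet_\C(\one,\one)$ has series $(1-t)^{-1}$.

(ii) Take $X=T=P$, so that $\PS U_w^\bullet=[x^w]Q_0Q_2$. There is an $S_n$-equivariant isomorphism $P^{\otimes n}\cong V^{\otimes n}\otimes V^{\otimes n}$. If $n$ is odd then, by (V3), $\Hom(P,P^{\otimes n})$ is the sum of two copies of $W_n\otimes W_n$. If $n$ is even then, by (V2) and \eqref{eq:W}, it is $W_n\otimes W_n$. The module $W_n$ is self-dual by \eqref{eq:Wildon}, so
\[ H^\bullet(S_n,W_n\otimes W_n)\cong\Ext^\bullet_{S_n}(W_n,W_n). \]
By Lemma~\ref{lemma:P}, the sum in Theorem~\ref{thm:general} is $U_j^\bullet\oplus U_j^\bullet$ if $4$ does not divide $n$, and $U_j^\bullet\oplus U_{j-1}^\bullet$ if it does. The three formulae follow.
\end{proof}

\section{Completely splittable modules: proof of Theorem~\ref{thm:cs}}\label{sec:cs}

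In this section $p$ is odd, except in the final proof.

\subsection{Partitions and Verlinde categories}
For $1\le N\le p-1$, let $\Par_N$ be the set of partitions $\lambda=(\lambda_1,\ldots,\lambda_N)$, with zero parts allowed, such that $\lambda_1-\lambda_N\le p-N$. Equivalently, the numbers $\beta_i=\lambda_i+N-i$ satisfy $\beta_1-\beta_N<p$. Replacing $\beta_N$ with $\beta_N+p$ adds a rim $p$-hook to $\lambda$ and gives
\[ \lambda^+=(\lambda_N+p-N+1,\lambda_1+1,\ldots,\lambda_{N-1}+1)\in\Par_N. \]
This operation is injective. Its image consists of the partitions with $\beta_1\ge p$, and the other members of $\Par_N$ are $p$-cores. Hence each $\lambda\in\Par_N$ is obtained from its $p$-core, which lies in $\Par_N$, by applying the operation $w$ times, where $w$ is the $p$-weight of $\lambda$.

Let $\V_N$ be the semisimplification of the category of tilting modules for $\GL_N(\F)$. Let $X_N$ be the image of the natural module and $T_\lambda$ the image of the indecomposable tilting module of highest weight $\lambda$. The category $\Ver_p$ is the semisimplification of the category of modules for the cyclic group of order $p$. Its simple objects $L_1,\ldots,L_{p-1}$ are the images of the Jordan blocks. We use the following known facts.
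\begin{itemize}
\item[(T1)] The $T_\lambda$ for $\lambda\in\Par_N$ are pairwise non-isomorphic simple objects, and
\[ X_N^{\otimes n}\cong\bigoplus_{\lambda\in\Par_N,\ |\lambda|=n}D^\lambda\otimes T_\lambda, \]
compatibly with the action of $S_n$ \cite{Mathieu}.
\item[(T2)] The object $\chi_N=T_{\varnothing^+}\cong T_{(p-N)}\otimes T_{(1^N)}$ is invertible, of dimension $\binom{p-1}{N-1}=(-1)^{N-1}$. Moreover $T_\lambda\otimes\chi_N\cong T_{\lambda^+}$. This is a case of the fusion rule of \cite{GM}.
\item[(T3)] There is an exact symmetric monoidal functor $\V_N\to\Ver_p$ sending $X_N$ to $L_N$, and
\[ L_N\otimes L_M\cong\bigoplus_{m\in J(N,M)}L_m. \]
See \cite{Ostrik} and \cite{CEN}.
\end{itemize}

We shall also use Higman's criterion: the image of the norm on $\Hom_\F(D,D')$ consists of the $\F S_n$-homomorphisms that factor through a projective module. If $D$ and $D'$ are simple, this image is one-dimensional when $D\cong D'$ is projective, and zero otherwise. Recall that $D^\lambda$ is projective if and only if $\lambda$ is a $p$-core.

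\subsection{Koszul homology}
For $1\le m\le p-1$ and $d\ge0$, put $\tau(m,d)=m$ if $d$ is even and $\tau(m,d)=p-m$ if $d$ is odd.

\begin{lemma}\label{lemma:Lm}
The homology of $K(L_m[d])$ is $\one\oplus\eta$, where $\eta$ is an odd line of weight $p$ and degree $pd+\tau(m,d)$.
\end{lemma}

\begin{proof}
By (T3) it suffices to prove this for $X_m$ in place of $L_m$. The trivial and sign modules for $S_j$ are projective only when $j<p$. Hence (T1) and Higman's criterion show that, for even $d$, the object $\Sb^j(X_m[d])$ is a shift of $T_{(j)}$ if $j\le p-m$, and is zero otherwise. Similarly, for odd $d$ it is a shift of $T_{(1^j)}$ if $j\le m$, and is zero otherwise.

Write $\tau=\tau(m,d)$. It follows that $K^j(X_m[d])=0$ for $j>p$, and that
\[ K^p(X_m[d])=\Sb^{p-\tau}(X_m[d])\otimes\Sb^\tau(X_m[d+1]) \]
is a copy of $\chi_m$ in degree $pd+\tau$. This degree has the parity of $m$, so by (T2) the line has dimension $(-1)^{m-1}(-1)^m=-1$. The components of weights $1,\ldots,p-1$ are acyclic by \eqref{eq:Euler}.
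\end{proof}

Now fix $N$ and $M$. Let $\C$ be the semisimple category $\V_N\boxtimes\V_M$, let $X=X_N\boxtimes X_M$ and let $\chi=\chi_N\boxtimes\chi_M$. By (T1),
\begin{equation}\label{eq:Xn}
X^{\otimes n}\cong\bigoplus_{\lambda,\mu}(D^\lambda\otimes D^\mu)\otimes(T_\lambda\boxtimes T_\mu),
\end{equation}
where $\lambda\in\Par_N$ and $\mu\in\Par_M$ have size $n$. Simple $\F S_n$-modules are self-dual, so Higman's criterion gives
\begin{equation}\label{eq:SbX}
\Sb(X)\cong\bigoplus_\kappa T_\kappa\boxtimes T_\kappa,
\end{equation}
where $\kappa$ runs over the $p$-cores in $\Par_N\cap\Par_M$.

\begin{proposition}\label{prop:Xtype}
The object $X$ has type $(p,\chi,\mathcal{B})$, where
\[ \mathcal{B}=\{(m-1,\,p-1-m):m\in J(N,M)\}. \]
\end{proposition}

\begin{proof}
Let $d=k-1$, let $Z=X[d]$ and let $J=J(N,M)$. By (T3) there is an exact symmetric monoidal functor $F:\C\to\Ver_p$ with $F(X)=\bigoplus_{m\in J}L_m$. Any such functor is faithful. We have
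\begin{equation}\label{eq:FK}
F\bigl(K(Z)\bigr)=\bigotimes_{m\in J}K(L_m[d]).
\end{equation}
For $m\in J$, let $\eta_m$ be the homology of $K(Z)$ in weight $p$ and degree $pd+\tau(m,d)$. These degrees are distinct. By Lemma~\ref{lemma:Lm} and the K\"unneth Theorem, $F(\eta_m)$ is the odd line contributed by the factor $K(L_m[d])$. Hence $\eta_m$ is itself an odd line.

Since $\C$ is semisimple, we may lift each $\eta_m$ to the cycles of $K(Z)$. As these lines are odd, the lifts extend to a map of algebras $\bigotimes_{m\in J}(\one\oplus\eta_m)\to K(Z)$. By \eqref{eq:FK} it becomes a quasi-isomorphism after applying $F$, so it is a quasi-isomorphism. The lift of $\eta_m$ lies in $\Sb^{p-\tau}(Z)\otimes\Sb^\tau(Z[1])$, where $\tau=\tau(m,d)<p$. It therefore lies in the ideal generated by $Z$.

The Resolution Lemma now gives \eqref{eq:type}, with lines $\eta_m[1]$ of degree $kp-(p-1-\tau)$. The number $p-1-\tau$ is $m-1$ if $k$ is even and $p-1-m$ if $k$ is odd, as required.

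It remains to identify the underlying object of $\eta_m$. By \eqref{eq:Xn}, the multiplicity space of $T_\lambda\boxtimes T_\mu$ in $K^p(Z)$ is the image of the norm on the complex $D^\lambda\otimes D^\mu\otimes(Y[d])^{\otimes p}$. If $D^\lambda$ or $D^\mu$ is projective, this is a bounded acyclic complex of projective $\F S_p$-modules. It is then contractible over $\F S_p$, so the image of the norm is acyclic. The only partition of $p$ in $\Par_N$ that is not a $p$-core is $\varnothing^+$, and likewise in $\Par_M$. Hence the homology of $K^p(Z)$ is a sum of copies of $\chi$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:cs}]
We have $\lambda\in\Par_N$ and $\mu\in\Par_M$. Apply Theorem~\ref{thm:general} to $X$, with $T=T_\lambda\boxtimes T_\mu$. The hypothesis on $T$ holds because $\C$ is semisimple. By \eqref{eq:Xn}, the left-hand side is
\[ H^\bullet(S_n,D^\lambda\otimes D^\mu)\cong\Ext^\bullet_{S_n}(D^\lambda,D^\mu). \]
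The partitions $\lambda$ and $\mu$ have the same $p$-core, and it lies in $\Par_N\cap\Par_M$. By \eqref{eq:SbX} and (T2), the multiplicity of $T$ in $\Sb^{n-pw'}(X)\otimes\chi^{w'}$ is $1$ if $w'=w$ and $0$ otherwise. So the right-hand side is $U_w^\bullet$. By Proposition~\ref{prop:Xtype} this space has the claimed series.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vanish}]
In each product $\Phi(e;b_0,b_1)$ that we have used, $b_0<e-1+b_1$. Hence $c_r\ge p^{r-1}b_0$, with equality if and only if $\ell$ consists of zeros. The sequences of zeros together contribute $(1-xt^{b_0})^{-1}$. So the lowest term of $[x^w]\Phi(e;b_0,b_1)$ is $t^{wb_0}$. Taking $b_0=1$ proves (i). In Theorem~\ref{thm:cs} the least value of $b_0$ is $|N-M|$, and it occurs in just one factor. This proves (ii).

For (iii), let $p=2$ and $j=\lfloor n/4\rfloor$. There are $O(i^r)$ sequences of length $r$ with $c_r\le i$, and $r\le2^{r-1}$. Hence the sum of the coefficients of $1,t,\ldots,t^i$ in $[x^j]Q_1$, or in $[x^j]Q_0Q_2$, is $O(i^j)$. Products of $j$ distinct sequences of length one show that it has exactly this order.

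The complexity of a module $U$ is the rate of growth of $\Ext^\bullet_{S_n}(U,U)$, so $W_n$ has complexity $j$ by Theorem~\ref{thm:spin}(ii). This settles the case of odd $n$. If $n$ is even, Theorem~\ref{thm:spin}(i) shows that the complexity of $D_n$ is at least $j+1$. For any simple module $D$, the sequence $0\to D_n\to W_n\to D_n\to0$ gives
\[ \dim\Ext^i(D_n,D)\le\dim\Ext^{i-1}(D_n,D)+\dim\Ext^i(W_n,D). \]
So the complexity is at most $j+1$.
\end{proof}

\section{Further directions}\label{sec:further}

\subsubsection*{Self-extensions for even $n$}
Let $p=2$ and let $n$ be even. The module $W_n$ defines a class in $\Ext^1_{S_n}(D_n,D_n)$. We expect that $\Ext^\bullet_{S_n}(D_n,D_n)$ is free over the subalgebra generated by this class, with the following series.

\begin{conjecture}\label{conj:even}
If $n$ is even then
\[ \PS\Ext^\bullet_{S_n}(D_n,D_n)=(1-t)^{-1}[x^{\lfloor n/4\rfloor}]Q_0Q_2. \]
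\end{conjecture}

This is clear for $n=2$. For $n=4$ it follows from the decomposition of $D_4\otimes D_4$ as the sum of $D_4$ and the permutation module on the cosets of $A_4$. A proof by our method would need the object $V\boxtimes V$ of $\Ver_4\boxtimes\Ver_4$. The map \eqref{eq:Pmap} does not lift to this category.

\subsubsection*{Longer steps}
Wildon's four-step complex for $S_{13}$ has the module $D^{(8,5)}$ as a homology module \cite[\S1]{Wildon}, and this is not covered by our theorems. Every two-row simple module is a multiplicity space for the tensor powers of the generating object in one of the categories $\Ver_{p^r}$ of \cite{BEO}. Lemma~\ref{lemma:compare} applies there. However, the Frobenius twists of the generating object are then no longer invertible or zero, so we cannot expect \eqref{eq:type} to hold.

\begin{problem}
Determine $H^\bullet(S_n,D^\lambda)$ for all two-row partitions $\lambda$.
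\end{problem}

\subsubsection*{Yoneda products}
Theorem~\ref{thm:cs} shows that the dimensions of the $\Ext$ groups do not depend on the $p$-core. It says nothing about their multiplication.

\begin{problem}
Describe the Yoneda products between the groups in Theorem~\ref{thm:cs}, and decide whether they too are independent of the $p$-core.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BE} D.~Benson and P.~Etingof, \emph{Symmetric tensor categories in characteristic $2$}, Adv. Math. \textbf{351} (2019), 967--999.

\bibitem{BEcoh} D.~Benson and P.~Etingof, \emph{On cohomology in symmetric tensor categories in prime characteristic}, Homology Homotopy Appl. \textbf{24} (2022), 163--193.

\bibitem{BEO} D.~Benson, P.~Etingof and V.~Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. \textbf{172} (2023), 105--200.

\bibitem{Cartan} H.~Cartan, \emph{Alg\`ebres d'Eilenberg--MacLane et homotopie}, S\'eminaire Henri Cartan \textbf{7} (1954--55).

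\bibitem{CHN} F.~R. Cohen, D.~J. Hemmer and D.~K. Nakano, \emph{On the cohomology of Young modules for the symmetric group}, Adv. Math. \textbf{224} (2010), 1419--1461.

\bibitem{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Mathematics, vol. 533, Springer, 1976.

\bibitem{Coulembier} K.~Coulembier, \emph{Inductive systems of the symmetric group, polynomial functors and tensor categories}, arXiv:2406.00892.

\bibitem{CEN} K.~Coulembier, P.~Etingof and J.~Newton, \emph{Finite symmetric algebras in tensor categories and Verlinde categories of algebraic groups}, arXiv:2502.10598.

\bibitem{EM} S.~Eilenberg and S.~Mac\,Lane, \emph{On the groups $H(\Pi,n)$. I, II}, Ann. of Math. \textbf{58} (1953), 55--106, and \textbf{60} (1954), 49--139.

\bibitem{Etingof} P.~Etingof, \emph{Koszul duality and the PBW theorem in symmetric tensor categories in positive characteristic}, Adv. Math. \textbf{327} (2018), 128--160.

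\bibitem{Fresse} B.~Fresse, \emph{Iterated bar complexes of $E$-infinity algebras and homology theories}, Algebr. Geom. Topol. \textbf{11} (2011), 747--838.

\bibitem{GM} G.~Georgiev and O.~Mathieu, \emph{Fusion rings for modular representations of Chevalley groups}, Contemp. Math. \textbf{175} (1994), 89--100.

\bibitem{Hemmer} D.~J. Hemmer, \emph{The $\Ext^1$-quiver for completely splittable representations of the symmetric group}, J. Group Theory \textbf{4} (2001), 401--416.

\bibitem{HN} D.~J. Hemmer and D.~K. Nakano, \emph{Support varieties for modules over symmetric groups}, J. Algebra \textbf{254} (2002), 422--440.

\bibitem{James} G.~D. James, \emph{The representation theory of the symmetric groups}, Lecture Notes in Mathematics, vol. 682, Springer, 1978.

\bibitem{Kleshchev} A.~S. Kleshchev, \emph{Completely splittable representations of symmetric groups}, J. Algebra \textbf{181} (1996), 584--592.

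\bibitem{KS} A.~S. Kleshchev and J.~Sheth, \emph{On extensions of simple modules over symmetric and algebraic groups}, J. Algebra \textbf{221} (1999), 705--722.

\bibitem{Mathieu} O.~Mathieu, \emph{On the dimension of some modular irreducible representations of the symmetric group}, Lett. Math. Phys. \textbf{38} (1996), 23--32.

\bibitem{Nakaoka} M.~Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math. \textbf{73} (1961), 229--257.

\bibitem{Ostrik} V.~Ostrik, \emph{On symmetric fusion categories in positive characteristic}, Selecta Math. \textbf{26} (2020), Paper No. 36.

\bibitem{Tate} J.~Tate, \emph{Homology of Noetherian rings and local rings}, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem{Touze} A.~Touz\'e, \emph{Bar complexes and extensions of classical exponential functors}, Ann. Inst. Fourier \textbf{64} (2014), 2563--2637.

\bibitem{Wildon} M.~Wildon, \emph{The multistep homology of the simplex and representations of symmetric groups}, arXiv:1803.00465.

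\end{thebibliography}
\end{document}
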